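\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ax}{\langle\underline X\rangle}
\newcommand{\axs}{\langle\underline X,\underline X^*\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bj}{\mathbf j}
\newcommand{\be}{\mathbf e}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spa}{span}

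\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal size bounds in the Nullstellensatz]{Optimal size bounds in the Nullstellensatz\\ for rationally resolvable ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klep, Vinnikov and Vol\v ci\v c proved that, under suitable hypotheses, a rationally resolvable ideal $\cI$ of a free algebra contains every polynomial that vanishes on its matrix zeros. For a general polynomial of degree $d$, their test uses matrices of size exponential in $d$. We determine the necessary size asymptotically. It is $(\frac h2+o(1))\,d/\log d$, where $h$ is the growth exponent of the quotient by $\cI$. The result holds whenever this quotient embeds into a free skew field in characteristic $0$. There is no restriction on nested inverses, and $\cI$ need not have a scalar zero. As an application we obtain asymptotically optimal $*$-Nullstellens\"atze for unitaries, spherical isometries and noncommutative unitary groups.
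\end{abstract}
\maketitle

\section{Introduction}

A Nullstellensatz for the free algebra $\kk\ax=\kk\langle X_1,\dots,X_g\rangle$ must in general use matrices of unbounded size. The reason is the following classical result \cite{AL}.

\begin{thm}[Amitsur--Levitzki]\label{t:AL}
The standard polynomial
$$\St_{2n}=\sum_{\gamma\in\fS_{2n}}\sgn(\gamma)\,Y_{\gamma(1)}\cdots Y_{\gamma(2n)}$$
vanishes on all $n\times n$ matrices over a field.
\end{thm}

This paper determines how fast the size has to grow with the degree. Throughout, $\kk$ is a field of characteristic $0$. For a two-sided ideal $\cI\subseteq\kk\ax$ let $Z_n(\cI)\subseteq M_n(\kk)^g$ be the set of common zeros of $\cI$, and let $Z(\cI)=\bigcup_nZ_n(\cI)$. One says that $\cI$ has the \emph{Nullstellensatz property} if it contains every polynomial vanishing on $Z(\cI)$.

Klep, Vinnikov and Vol\v ci\v c \cite{KVV} studied \emph{rationally resolvable} ideals, whose relations express some of the variables as noncommutative (nc) rational functions of the others. Their main theorem states that a formally rationally resolvable ideal has the Nullstellensatz property if its quotient is a Sylvester domain, or more generally if a certain coproduct is faithful \cite[Theorems 1.2 and 2.5(a)]{KVV}. In all these cases the quotient embeds into a free skew field \cite[Theorem 2.5(b)]{KVV}, and this embedding is the only hypothesis we shall use.

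For a fixed ideal and a polynomial of degree $d$ with $v$ terms, \cite[Theorem 3.9]{KVV} shows that zeros of size $O(dv)$ suffice. In terms of the degree alone this is $O(d(g+1)^d)$. Later bounds include those of Vol\v ci\v c \cite{Vol} and Derksen and Makam \cite{DM} for rational identities, and that of D.~Fox \cite[Theorem 2.5]{FoxD} for certain localizations of free algebras. They grow with the size of an expression or a realization, which can again be exponential in $d$. For the free group algebra, Arvind, Chatterjee, Datta and Mukhopadhyay \cite{ACDM} obtained the bound $2d$, as well as a bound $O(\log v)$ in terms of the number of terms.

Let $\cA_d$ be the image in $\cA=\kk\ax/\cI$ of the polynomials of degree at most $d$. Since $\dim\cA_d$ is submultiplicative, the \emph{growth exponent}
\begin{equation}\label{e:h}
h=h(\cI)=\lim_{d\to\infty}\frac{\log\dim\cA_d}{d}=\inf_{d\ge1}\frac{\log\dim\cA_d}{d}
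\end{equation}
exists. Our main result says that this number alone governs the size.

\begin{thm}\label{t:main}
Let $\cI\subseteq\kk\ax$ be an ideal such that $\kk\ax/\cI$ embeds into a free skew field over $\kk$ (e.g., a formally rationally resolvable ideal whose quotient is a Sylvester domain). There is a constant $C$ such that the following hold for all sufficiently large $d$.
\begin{enumerate}[\rm(a)]
\item Let
$$n\ge\frac h2\cdot\frac d{\log d}+C\,\frac{d\log\log d}{\log^2d}.$$
If $f\in\kk\ax$ has degree at most $d$ and its values on $Z_n(\cI)$ are all zero, or merely all singular, then $f\in\cI$.
\item Let
$$1\le n\le\frac h2\cdot\frac d{\log d}-C\,\frac{d}{\log^2d}.$$
Then some $f\notin\cI$ of degree at most $d$ vanishes on $Z_1(\cI)\cup\dots\cup Z_n(\cI)$.
\end{enumerate}
\end{thm}

See Subsection \ref{ss:proof} for the proof. The Nullstellensatz property itself follows quickly from the embedding. The content of the theorem is that a single size, sublinear in $d$, is enough, and that the constant $h/2$ is exact. For the $*$-ideals considered in \cite{KVV} we obtain the following.

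\begin{cor}\label{c:star}
Let $g\ge2$. In each case below, let $N(d)$ be the least $n$ such that every $f\in\C\axs$ of degree at most $d$ which vanishes on the given tuples of $n\times n$ matrices lies in the given ideal.
\begin{enumerate}[\rm(a)]
\item For $g$-tuples of unitaries and $\cT=(1-X_jX_j^*,\ 1-X_j^*X_j:1\le j\le g)$,
$$N(d)\sim\frac{\log(2g-1)}2\cdot\frac d{\log d}.$$
\item For spherical isometries, i.e., $\sum_{j=1}^gA_j^*A_j=I$, and $\cS=(1-\sum_jX_j^*X_j)$,
$$N(d)\sim\frac{\log\big(g+\sqrt{g^2-1}\big)}2\cdot\frac d{\log d}.$$
\item For tuples forming a unitary block matrix $(A_{ij})_{i,j=1}^g$, and the ideal $\cU$ generated by the entries of $I-XX^*$ and $I-X^*X$ with $X=(X_{ij})$,
$$N(d)\sim\frac{\log(2g^2-1)}2\cdot\frac d{\log d}.$$
\end{enumerate}
\end{cor}

The upper bound depends on a parameter $L$, which will be close to $(\log d)/h$. In Section \ref{s:words} we show that a nonzero element of $\cA_d$ has a derivative of order at most $d/L$ that is detected by a fixed list of $O(\dim\cA_L)$ points of size $O(L)$. This derivative gives a multilinear expression in at most $d/L+1$ vectors and as many covectors. In Section \ref{s:forms} we study such expressions over the quantum plane at a root of unity, and show that they are nonzero in dimension about half the number of vectors. Section \ref{s:bounds} joins the two parts by interpolating the list of points in the quantum plane, and also proves the lower bound. Corollary \ref{c:star} is proved in Section \ref{s:star}.

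Several tools come from earlier work. We use the difference-differential calculus of \cite{KV}, and expansions about matrix points as in \cite{KVV,Vol}. Lemma \ref{l:blocks}(b) is a relative of R.~H.~Fox's estimate for powers of the augmentation ideal of a free group \cite{FoxR}. Encoding multilinear identities by permutations is due to Razmyslov and Procesi \cite{Raz,Pro}, and the role of even permutations in Theorem \ref{t:AL} goes back to Kostant \cite{Kos}. Cyclic algebras are used for related purposes in \cite{IQS}. The lower bound uses the familiar device of substituting free generators into $\St_{2n}$.

\section{Rational functions and initial words}\label{s:words}

In this section we bound the order of vanishing of polynomials in finitely many fixed nc rational functions. The outcome is Proposition \ref{p:list}.

\subsection{Notation and terminology}\label{ss:not}

Let $\cI$ be as in Theorem \ref{t:main}. We identify $\cA$ with the algebra generated by elements $r_1,\dots,r_g$ of the free skew field on $x_1,\dots,x_{g'}$. Adding a variable if necessary, we assume $g'\ge2$.

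Every nc rational function is a linear combination of the entries of the inverse of an affine pencil \cite{CR}. Taking a direct sum, we fix an $\ell\times\ell$ pencil
$$\Lambda=\Lambda_0+\Lambda_1x_1+\dots+\Lambda_{g'}x_{g'},\qquad\Lambda_j\in M_\ell(\kk),$$
which is invertible over the free skew field and satisfies
$$V:=\spa\{1,r_1,\dots,r_g\}\subseteq U:=\spa\{\text{entries of }\Lambda^{-1}\}.$$
Products of subspaces denote spans of products, so $\cA_d=V^d$. Let $\cR$ be the algebra generated by $U$, and put
$$\cD_n=\{P\in M_n(\kk)^{g'}:\det\Lambda(P)\ne0\},\qquad\cD=\bigcup_n\cD_n.$$
We use the following known facts.
\begin{enumerate}[\rm(F1)]
\item For $P\in\cD_n$, replacing the entries of $\Lambda^{-1}$ by the blocks of $\Lambda(P)^{-1}$ defines a homomorphism $\cR\to M_n(\kk)$, $f\mapsto f(P)$. These evaluations respect direct sums and separate the elements of $\cR$. This is the description of the free skew field by matrix evaluations \cite{Ami,KV}.
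\item $\cD_n\ne\varnothing$ for all $n\ge\ell$. This follows from \cite[Theorem 1.8]{DM} applied to $(\Lambda_0,\dots,\Lambda_{g'})$, by taking the matrix paired with $\Lambda_0$ to be invertible and dividing by it.
\item The algebra generated by $g'$ generic $n\times n$ matrices is a domain. Its ring of central quotients, the generic division algebra, is a division algebra of dimension $n^2$ over its center \cite[Section 3.2]{Row}.
\end{enumerate}
By (F1), $(r_1(P),\dots,r_g(P))\in Z_n(\cI)$ for all $P\in\cD_n$. A {\bf matrix coefficient of size $n$} is a functional $f\mapsto\xi f(P)v$ on $\cR$, where $P\in\cD_n$, $\xi$ is a row and $v$ is a column. Matrix coefficients separate $\cR$, so their tensor products separate the tensor powers of $\cR$.

The setup is compatible with field extensions $\F\supseteq\kk$. Indeed, the $\kk$-points of $\cD_n$ are Zariski dense among its $\F$-points, and evaluations at $\kk$-points separate $\F\otimes\cR$. Hence the algebra defined by $\Lambda$ over $\F$ is $\F\otimes\cR$. In particular, extending scalars changes neither $\dim\cA_d$ nor whether a given $f\in\cR$ vanishes on $\cD_n$.

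\subsection{Derivatives}

Let $y_1,\dots,y_{g'}$ be new free variables. Write $f\in\cR$ as a polynomial in the entries of $\Lambda^{-1}$, and replace $\Lambda^{-1}$ by
$$\Lambda(x+y)^{-1}=\sum_{k\ge0}\Big(-\Lambda^{-1}\sum_j\Lambda_jy_j\Big)^k\Lambda^{-1}.$$
This gives a formal series $f(x+y)$. For $\bj=(j_1,\dots,j_k)$ let $\partial_\bj f$ be its component in
$$\cR y_{j_1}\cR\cdots y_{j_k}\cR\cong\cR^{\otimes(k+1)}.$$
Substituting matrices $x=P\in\cD_n$ and $y=Y$ gives the Taylor series of $f(P+Y)$ in the entries of $Y$.

Let $\lambda_i:f\mapsto\xi_if(P_i)v_i$ for $0\le i\le k$ be matrix coefficients. Put $P=P_0\oplus\dots\oplus P_k$, extend $\xi_i$ and $v_i$ by zero, and let $Y_j=\sum_{i:\,j_i=j}v_{i-1}\xi_i$. Then $P+Y$ is block upper triangular and lies in $\cD$, the series terminates, and
\begin{equation}\label{e:bidiag}
(\lambda_0\otimes\dots\otimes\lambda_k)(\partial_\bj f)=\xi_0f(P+Y)v_k.
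\end{equation}
Thus $\partial_\bj f$ does not depend on the polynomial chosen to represent $f$, and $f\mapsto f(x+y)$ is a homomorphism. Moreover, the left side of \eqref{e:bidiag} is a matrix coefficient whose size is the sum of the sizes of the $\lambda_i$. Dividing the diagonal blocks of $P+Y$ into two consecutive groups gives
\begin{equation}\label{e:coass}
\partial_{(\bj,j,\bj')}=(\partial_\bj\otimes\partial_{\bj'})\circ\partial_j.
\end{equation}

We enlarge the spaces $\cA_a$ slightly so that they behave well under differentiation. Put $E_a=UV^aU$ for $a\ge0$ and $E_a=0$ for $a<0$. These spaces increase with $a$, and for $a\ge 0$,
\begin{equation}\label{e:E}
\cA_a\subseteq E_a\subseteq U^{a+2},\qquad\dim E_a\le\ell^4\dim\cA_a.
\end{equation}

\begin{lem}\label{l:filt}
For $\bj=(j_1,\dots,j_k)$ we have
$$\partial_\bj E_d\subseteq\sum_{a_0+\dots+a_k\le d}E_{a_0}\otimes\dots\otimes E_{a_k}.$$
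\end{lem}

\begin{proof}
By \eqref{e:coass} it is enough to treat $k=1$. By definition $\partial_jU\subseteq U\otimes U$. Apply the Leibniz rule to $uv_1\cdots v_du'$ with $u,u'\in U$ and $v_i\in V$. Differentiating $u$, $v_i$ and $u'$ gives terms in $E_0\otimes E_d$, $E_{i-1}\otimes E_{d-i}$ and $E_d\otimes E_0$, respectively.
\end{proof}

\subsection{Initial words}\label{ss:ini}

Fix $m$ and a point $P_\circ\in\cD_m$. A {\bf word} is an alternating sequence
$$w=\epsilon_0j_1\epsilon_1\cdots j_k\epsilon_k,\qquad k\ge0,\quad\epsilon_i\in\{1,\dots,m\}^2,\quad j_i\in\{1,\dots,g'\}.$$
Its {\bf length} is $|w|=k+1$. If $w=ujv$ for words $u,v$, then $u$ is a {\bf proper prefix} of $w$ and $|w|=|u|+|v|$. Let $\lambda_\epsilon(f)$ be the entry of $f(P_\circ)$ in position $\epsilon$, and put
$$\lambda_w=(\lambda_{\epsilon_0}\otimes\dots\otimes\lambda_{\epsilon_k})\circ\partial_{(j_1,\dots,j_k)}.$$
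By \eqref{e:bidiag}, $\lambda_w$ is a matrix coefficient of size $m|w|$. By \eqref{e:coass},
\begin{equation}\label{e:concat}
\lambda_{u_1j_1u_2\cdots j_{R-1}u_R}=(\lambda_{u_1}\otimes\dots\otimes\lambda_{u_R})\circ\partial_{(j_1,\dots,j_{R-1})}.
\end{equation}

The functionals $\lambda_w$ separate $\cR$. Indeed, if all of them kill $f$, then the Taylor series of $f$ at $P_\circ^{\oplus n}$ is zero for every $n$. So $f$ vanishes on $\cD_{mn}$, and hence on $\cD_n$ by taking direct sums.

Order words first by length and then lexicographically. If $u'\le u$ and $v'\le v$, then $u'jv'\le ujv$, with equality only if $u'=u$ and $v'=v$. For $0\ne f\in\cR$ let $\ini(f)$ be the least word $w$ with $\lambda_w(f)\ne0$, and let
$$W_a=\{\ini(f):0\ne f\in E_a\}.$$
By Gaussian elimination, $W_a$ has $\dim E_a$ elements. Also, $u\notin W_a$ if and only if the restriction of $\lambda_u$ to $E_a$ is a linear combination of the restrictions of the $\lambda_{u'}$ with $u'<u$.

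\begin{lem}\label{l:cut}
Let $L\ge0$. If $ujv\in W_d$ and $u\notin W_{L-1}$, then $v\in W_{d-L}$. In particular, $L\le d$.
\end{lem}

\begin{proof}
Choose $f\in E_d$ with $\ini(f)=ujv$, and a functional $\lambda=\lambda_u+\sum_{u'<u}c_{u'}\lambda_{u'}$ that kills $E_{L-1}$. By Lemma \ref{l:filt}, $f'=(\lambda\otimes\id)(\partial_jf)$ lies in $E_{d-L}$. By \eqref{e:concat},
$$\lambda_{v'}(f')=\lambda_{ujv'}(f)+\sum_{u'<u}c_{u'}\lambda_{u'jv'}(f).$$
This is $0$ for $v'<v$, and equals $\lambda_{ujv}(f)\ne0$ for $v'=v$. Hence $\ini(f')=v$.
\end{proof}

For $L\ge1$, an {\bf $L$-block} is a word all of whose proper prefixes lie in $W_{L-1}$. Put $c_0=\ell^4+1$.

\begin{lem}\label{l:blocks}
Let $L\ge1$ and $w\in W_d$.
\begin{enumerate}[\rm(a)]
\item $w=u_1j_1u_2\cdots j_{R-1}u_R$ for some $L$-blocks $u_i$ and some $R\le d/L+1$.
\item $|w|\le c_0(d+1)$.
\item There are at most $m^2(1+g'\dim E_{L-1})$ $L$-blocks, and each has length at most $c_0L+1$.
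\end{enumerate}
\end{lem}

\begin{proof}
(a) If $w$ is not an $L$-block, let $u_1$ be its shortest proper prefix outside $W_{L-1}$. Then $u_1$ is an $L$-block, and $w=u_1j_1v$ with $v\in W_{d-L}$ by Lemma \ref{l:cut}. Now use induction on $d$.

(b) Lemma \ref{l:cut} with $L=0$ shows that $W_0$ is closed under taking suffixes. So its words have length at most $\dim E_0\le\ell^4$, and $1$-blocks have length at most $c_0$. Apply (a) with $L=1$.

(c) An $L$-block has the form $\epsilon$ or $uj\epsilon$ with $u\in W_{L-1}$. This gives the count, and (b) gives the length.
\end{proof}

\begin{prop}\label{p:list}
Let $L\ge1$, and put
\begin{equation}\label{e:bM}
b=m(c_0L+1),\qquad M=m^2(1+g'\dim E_{L-1}).
\end{equation}
There are points $P_1,\dots,P_M\in\cD_b$ with the following property. For every $d$ and every $0\ne f\in E_d$ there are $R\le d/L+1$, indices $\bj=(j_1,\dots,j_{R-1})$, and matrix coefficients $\mu_1,\dots,\mu_R$, each taken at one of these points, such that
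$$(\mu_1\otimes\dots\otimes\mu_R)(\partial_\bj f)\ne0.$$
\end{prop}

\begin{proof}
For each $L$-block $u$, the functional $\lambda_u$ is a matrix coefficient at a point of size $m|u|\le b$. Add copies of $P_\circ$ to bring this size to $b$. By Lemma \ref{l:blocks}(c) we obtain at most $M$ points, and we repeat one of them if necessary. Now apply Lemma \ref{l:blocks}(a) to $\ini(f)$ and use \eqref{e:concat}.
\end{proof}

\begin{rem}\label{r:linear}
Lemma \ref{l:blocks}(b) already gives an explicit linear bound, valid for every $d$. A polynomial of degree at most $d$ that vanishes on $Z_n(\cI)$ for $n=m(\ell^4+1)(d+1)$ lies in $\cI$.
\end{rem}

\section{Multilinear forms over the quantum plane}\label{s:forms}

Formula \eqref{e:bidiag} spends $b$ dimensions on each of the $R$ functionals in Proposition \ref{p:list}. In this section we develop the tools that lower this cost to about $\frac12$. The field $\kk$ is algebraically closed throughout the section.

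\subsection{Forms and standard representations}

\begin{defn}
A {\bf form of rank $R$} over a $\kk$-algebra $\mathcal B$ is a family $\Phi=(\Phi_\gamma)_{\gamma\in\fS_R}$ of tensors $\Phi_\gamma\in\mathcal B^{\otimes R}$. It is {\bf pure} if all $\gamma$ with $\Phi_\gamma\ne0$ have the same sign. Its {\bf values} on a representation $\rho:\mathcal B\to\End(H)$ are the scalars
\begin{equation}\label{e:value}
\sum_{\gamma\in\fS_R}\Big(\bigotimes_{i=1}^R\xi_i\,\rho(\cdot)\,v_{\gamma(i)}\Big)(\Phi_\gamma),\qquad\xi_i\in H^*,\ v_i\in H.
\end{equation}
We say that $\Phi$ {\bf vanishes on $\rho$} if all these values are $0$. A form of rank $0$ is a scalar, which is its value on every representation, including the zero representation.
\end{defn}

We may renumber the vectors $v_i$. We may also renumber the covectors $\xi_i$ together with the tensor factors. These operations multiply all $\gamma$ by fixed permutations, so they preserve purity and the set of values.

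Let $\zeta$ be a primitive $b$-th root of unity and let
$$B=\kk\langle t,s\rangle/(ts-\zeta st).$$
This is a domain with basis $t^is^a$ for $i,a\ge0$, and $t^b,s^b$ are central. Let $B(p,q)$ be the span of the $t^is^a$ with $i<p$ and $a<q$. Define $b\times b$ matrices by $T\be_i=\zeta^i\be_i$ and $S\be_i=\be_{i+1}$ for $i\in\Z/b\Z$. The matrices $T^iS^a$ with $0\le i,a<b$ form a basis of $M_b(\kk)$. For $\tau,\sigma\in\kk^\times$ let
$$\rho_{\tau,\sigma}:B\to M_b(\kk),\qquad t\mapsto\tau T,\quad s\mapsto\sigma S.$$
A {\bf standard representation} is a finite, possibly empty, direct sum of these. If $0\ne z\in B$, then $\rho_{\tau,\sigma}(z)$ is a nonzero matrix polynomial in $\tau,\sigma$. So any Zariski dense family of the $\rho_{\tau,\sigma}$ separates $B$.

\subsection{Forms of bounded degree}

\begin{prop}\label{p:forms}
Let $\Phi$ be a nonzero pure form of rank $R$ with $\Phi_\gamma\in B(p,q)^{\otimes R}$ for all $\gamma$, and let $K\ge1$ be an integer. Then there is a standard representation of dimension at most
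$$\frac{R+pq}2+q(Kp+b)+\frac{bR}K$$
on which $\Phi$ does not vanish.
\end{prop}

\begin{proof}
We may assume $R\ge1$. Define functionals $\chi_{a,\tau}$ on $B$ by
$$\chi_{a,\tau}\Big(\sum_c\phi_c(t)s^c\Big)=\phi_a(\tau).$$

\emph{Step 1: using purity.} Among all multidegrees in $s$ that occur in the tensors $\Phi_\gamma$, choose $(a_1,\dots,a_R)$ with $\sum_ia_i^2$ maximal. After renumbering the vectors, it occurs in $\Phi_{\id}$. Then $\Phi_\gamma=0$ for all odd $\gamma$. The expression $(\bigotimes_i\chi_{a_i,\tau_i})(\Phi_{\id})$ is a nonzero polynomial of degree less than $p$ in each $\tau_i$. Choose $\tau_1,\dots,\tau_R$ from one fixed set of $p$ scalars so that it is nonzero.

Give the index $i$ the color $(a_i,\tau_i)$. Let $R_1,\dots,R_k$ be the sizes of the nonempty color classes, so $k\le pq$. Let $G=\fS_{R_1}\times\dots\times\fS_{R_k}$ be the group of color-preserving permutations. The element
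$$\Theta=\sum_{\gamma\in G}\Big(\bigotimes_i\chi_{a_i,\tau_i}\Big)(\Phi_\gamma)\cdot\gamma\in\kk[G]$$
is nonzero. Since $\kk[G]$ is semisimple, $\Theta$ acts as a nonzero operator on some irreducible representation, given by a $k$-tuple of Young diagrams. Since $\Theta$ involves only even permutations, it also acts as a nonzero operator on the twist by the sign character, given by the transposed diagrams. A diagram with $R_\kappa$ boxes has at most $R_\kappa+1$ rows and columns together. So for one of these two tuples, the numbers of rows $n_1,\dots,n_k$ satisfy
$$n_1+\dots+n_k\le\frac{R+k}2\le\frac{R+pq}2.$$
By Schur--Weyl duality, $\Theta$ acts as a nonzero operator on $\bigotimes_\kappa(\kk^{n_\kappa})^{\otimes R_\kappa}$.

Let $\Sigma$ be a set of \emph{sites}, of which $n_\kappa$ have the $\kappa$-th color. The tensor space above has a basis indexed by the color-preserving maps $\alpha:\{1,\dots,R\}\to\Sigma$, and $\gamma$ sends $\alpha$ to $\alpha\circ\gamma^{-1}$. Choose $\alpha,\beta$ such that the coefficient of $\beta$ in $\Theta\alpha$ is nonzero. Every $\gamma\in\fS_R$ with $\beta\circ\gamma=\alpha$ lies in $G$. Therefore the polynomial
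$$\psi(z)=\sum_{\gamma:\ \beta\circ\gamma=\alpha}\Big(\bigotimes_i\chi_{a_i,z_{\alpha(i)}}\Big)(\Phi_\gamma)\in\kk[z_\nu:\nu\in\Sigma]$$
is nonzero: it equals the chosen coefficient when each $z_\nu$ is the second component of the color of $\nu$. Its degree in $z_\nu$ is at most $(p-1)|\alpha^{-1}(\nu)|$.

\emph{Step 2: placing the sites.} Let $a(\nu)$ be the first component of the color of $\nu$, and let $\Sigma_a=\{\nu:a(\nu)=a\}$ for $0\le a<q$. Call $\nu$ \emph{heavy} if $|\alpha^{-1}(\nu)|>K$, and \emph{light} otherwise. There are at most $R/K$ heavy sites. Choose sets $\Omega_a\subseteq\kk^\times$, stable under multiplication by $\zeta$, with
$$|\Sigma_a|+Kp\le|\Omega_a|\le|\Sigma_a|+Kp+b.$$

We substitute scalars $\omega_\nu$ for the variables $z_\nu$ one at a time, keeping the polynomial nonzero. Light sites come first. For a light site $\nu$, at most $K(p-1)$ values make the current polynomial zero. So we can choose $\omega_\nu\in\Omega_{a(\nu)}$ different from the values already assigned to sites of $\Sigma_{a(\nu)}$. For a heavy site $\nu$, choose a nonzero value $\omega_\nu\notin\Omega_{a(\nu)}$ that keeps the polynomial nonzero, and add the $b$ numbers $\zeta^i\omega_\nu$ to $\Omega_{a(\nu)}$. In the end $\psi(\omega)\ne0$, the pairs $(a(\nu),\omega_\nu)$ are distinct, and
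$$\sum_a|\Omega_a|\le\frac{R+pq}2+q(Kp+b)+\frac{bR}K.$$

\emph{Step 3: the representation.} Let $H$ have basis $\be_{a,\eta}$ with $0\le a<q$ and $\eta\in\Omega_a$. For $\sigma_0,\dots,\sigma_{q-1}\in\kk^\times$, the formulas
$$\rho(t)\be_{a,\eta}=\eta\,\be_{a,\eta},\qquad\rho(s)\be_{a,\eta}=\sigma_a\be_{a,\zeta\eta}$$
define a standard representation of the required dimension. Let $\xi_i$ be the coordinate functional of $\be_{a_i,\omega_{\alpha(i)}}$, and let $v_j=\be_{a_j,\zeta^{-a_j}\omega_{\beta(j)}}$. Then
\begin{equation}\label{e:entry}
\xi_i\,\rho(\phi(t)s^c)\,v_j=\begin{cases}\phi(\omega_{\alpha(i)})\,\sigma_{a_i}^{\,c}&\text{if }a_j=a_i\text{ and }\zeta^{c-a_i}\omega_{\beta(j)}=\omega_{\alpha(i)},\\0&\text{otherwise.}\end{cases}
\end{equation}
So the value \eqref{e:value} is a polynomial in $\sigma_0,\dots,\sigma_{q-1}$. We compute its coefficient at $\prod_i\sigma_{a_i}^{a_i}$.

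A term of multidegree $(c_1,\dots,c_R)$ in $s$ can contribute only if $\sum_{i:\,a_i=a}(c_i-a_i)=0$ for every $a$. In that case $\sum_ia_i(c_i-a_i)=0$, and so
$$\sum_ic_i^2=\sum_ia_i^2+\sum_i(c_i-a_i)^2.$$
The maximality of $\sum_ia_i^2$ forces $c_i=a_i$ for all $i$. For $c=a_i$, the condition in \eqref{e:entry} says exactly that $\beta(j)=\alpha(i)$. Hence the coefficient is $\psi(\omega)\ne0$, and the value is nonzero for suitable $\sigma_a\in\kk^\times$.
\end{proof}

\subsection{Removing factors of large weight}\label{ss:weight}

In our application only the total degree of a tensor is bounded. The next lemma disposes of the few factors that are large.

Fix $0\ne\delta\in\kk[t^b,s^b]$. A standard representation is {\bf admissible} if it maps $\delta$ to an invertible matrix. Admissible representations extend to $B[\delta^{-1}]$, and the admissible $\rho_{\tau,\sigma}$ separate this algebra. Fix finite-dimensional subspaces $F_0\subseteq F_1\subseteq\cdots$ of $B[\delta^{-1}]$. For $d\ge0$, a form of rank $R$ has {\bf weight at most $d$} if all its tensors lie in
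$$\sum_{a_1+\dots+a_R\le d}F_{a_1}\otimes\dots\otimes F_{a_R}.$$

\begin{lem}\label{l:contract}
Let $\Phi$ be a pure form of rank $R$ and weight at most $d$ that vanishes on all admissible standard representations of dimension at most $n$, where $n\ge b$. Suppose that $\Phi_{\gamma_0}\notin F_K^{\otimes R}$ for some $\gamma_0$. Then $d>K$, and there is a nonzero pure form of rank $R-1$ and weight at most $d-K-1$ that vanishes on all admissible standard representations of dimension at most $n-b$.
\end{lem}

\begin{proof}
Since $\Phi_{\gamma_0}$ lies in $F_d^{\otimes R}$ but not in $F_K^{\otimes R}$, we have $d>K$. For the same reason, there are an index $i$ and a functional $\lambda\in F_d^*$ killing $F_K$ such that applying $\lambda$ to the $i$-th factor of $\Phi_{\gamma_0}$ gives a nonzero tensor. After renumbering, $i=R=\gamma_0(R)$. For $\mu\in F_d^*$ define a pure form $\Phi^\mu$ of rank $R-1$ by
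$$\Phi^\mu_\gamma=(\id^{\otimes(R-1)}\otimes\mu)(\Phi_\gamma),\qquad\gamma\in\fS_{R-1}\subseteq\fS_R.$$
Then $\Phi^\lambda$ is nonzero and has weight at most $d-K-1$.

Let $\rho$ be an admissible standard representation of dimension at most $n-b$. Suppose first that $\mu=\xi\rho_{\tau,\sigma}(\cdot)v$ with $\rho_{\tau,\sigma}$ admissible. Evaluate $\Phi$ on $\rho\oplus\rho_{\tau,\sigma}$, taking $\xi_R=\xi$ and $v_R=v$ in the second summand, and all other vectors and covectors in the first. The terms with $\gamma(R)\ne R$ disappear, and we obtain an arbitrary value of $\Phi^\mu$ on $\rho$. So $\Phi^\mu$ vanishes on $\rho$. These functionals $\mu$ separate $F_d$ and hence span $F_d^*$. By linearity, $\Phi^\lambda$ vanishes on $\rho$.
\end{proof}

\section{Bounds for the Nullstellensatz}\label{s:bounds}

We return to the setting of Section \ref{s:words}. We first prove an upper and a lower bound that depend on a free parameter $L$, and then optimize $L$.

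\subsection{The upper bound}

The following lemma connects Sections \ref{s:words} and \ref{s:forms}.

\begin{lem}\label{l:interp}
Let $\kk$ be algebraically closed and $P_1,\dots,P_M\in\cD_b$. There are $0\ne\delta\in\kk[t^b,s^b]$ and a homomorphism $\pi:\cR\to B[\delta^{-1}]$ with the following properties.
\begin{enumerate}[\rm(a)]
\item For every admissible $\rho_{\tau,\sigma}$, the map $\rho_{\tau,\sigma}\circ\pi$ is evaluation at a point of $\cD_b$. Each $P_\nu$ arises in this way.
\item $\delta\,\pi(U)\subseteq B(\ell Mb^2,\ell b^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\tau_1,\dots,\tau_M\in\kk^\times$ with distinct $b$-th powers. Expand the matrices of each $P_\nu$ in the basis $T^iS^a$. Lagrange interpolation in $t^b$ gives a $g'$-tuple $\bP$ of elements
$$\sum_{0\le i,a<b}\phi_{ia}(t^b)\,t^is^a\in B(Mb,b),\qquad\deg\phi_{ia}<M,$$
such that $\rho_{\tau_\nu,1}(\bP)=P_\nu$ for all $\nu$.

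The $\ell b\times\ell b$ matrix $\Lambda(\rho_{\tau,\sigma}(\bP))$ has entries of degree less than $Mb$ in $\tau$ and less than $b$ in $\sigma$. Let $\sum_{k=0}^{\ell b}\delta_k(\tau,\sigma)z^{\ell b-k}$ be its characteristic polynomial. Conjugation by $S$ and $T$ shows that $\rho_{\tau,\sigma}$ is equivalent to $\rho_{\zeta\tau,\sigma}$ and to $\rho_{\tau,\zeta\sigma}$. So each $\delta_k$ is a polynomial in $\tau^b,\sigma^b$, and we regard it as an element of $\kk[t^b,s^b]$. Its degrees in $t$ and $s$ are at most $kMb$ and $kb$.

Put $\delta=\delta_{\ell b}$. Up to sign this is the determinant, so it is nonzero at each $(\tau_\nu,1)$. Since the $\rho_{\tau,\sigma}$ separate $B$, the Cayley--Hamilton identity for $\Lambda(\bP)$ holds in $M_\ell(B)$. Thus $\Lambda(\bP)$ is invertible over $B[\delta^{-1}]$, and
$$\delta\,\Lambda(\bP)^{-1}=-\sum_{k<\ell b}\delta_k\,\Lambda(\bP)^{\ell b-1-k}$$
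has entries in $B(\ell Mb^2,\ell b^2)$.

Let $\pi$ send the entries of $\Lambda^{-1}$ to those of $\Lambda(\bP)^{-1}$. Following this assignment by an admissible $\rho_{\tau,\sigma}$ gives evaluation at $\rho_{\tau,\sigma}(\bP)\in\cD_b$. These representations separate $B[\delta^{-1}]$, so $\pi$ is well defined by (F1). Both (a) and (b) follow.
\end{proof}

\begin{thm}\label{t:upper}
There is a constant $C_1$ such that for all $d,L\ge1$ and all
$$n\ge\frac d{2L}+C_1\Big(\frac d{L^2}+L^{13}\dim\cA_L\Big),$$
no nonzero element of $\cA_d$ vanishes on $\cD_n$.
\end{thm}

\begin{proof}
By Subsection \ref{ss:not} we may assume that $\kk$ is algebraically closed. Take $b$, $M$ and $P_1,\dots,P_M$ from Proposition \ref{p:list}, and $\delta,\pi$ from Lemma \ref{l:interp}. Put
$$K=L^3,\qquad p=(K+2)\ell Mb^2,\qquad q=(K+2)\ell b^2,\qquad R_0=\frac dL+1,$$
and
$$n_0=\frac{R_0+pq}2+q(Kp+b)+\frac{bR_0}K.$$
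By \eqref{e:E} and \eqref{e:bM} we have $b=O(L)$ and $M=O(\dim\cA_L)$. Hence $q=O(L^5)$ and $p=O(L^5\dim\cA_L)$. So for a suitable $C_1$ the hypothesis implies
\begin{equation}\label{e:n}
n\ge\ell+\frac{bd}K+n_0.
\end{equation}

Suppose that $0\ne f\in\cA_d$ vanishes on $\cD_n$. By (F2) and direct sums, $f$ vanishes on $\cD_{n'}$ for all $n'\le n-\ell$. Let $R\le R_0$ and $\bj=(j_1,\dots,j_{R-1})$ be given by Proposition \ref{p:list}. We define a form $\Psi$ of rank $R$ over $\cR$. If $\gamma=(R\ i_1\ \cdots\ i_{R-1})$ is an $R$-cycle, let $\Psi_\gamma$ be the tensor $\partial_{(j_{i_1},\dots,j_{i_{R-1}})}f$ with its successive factors moved to the positions $R,i_1,\dots,i_{R-1}$. For all other $\gamma$ let $\Psi_\gamma=0$. All $R$-cycles have the same sign, so $\Psi$ is pure.

Let $P\in\cD_{n'}$ with $n'\le n-\ell$. Take rows $\xi_1,\dots,\xi_R$, columns $v_1,\dots,v_R$, and commuting indeterminates $z_1,\dots,z_{R-1}$. Put
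$$Y_j=\sum_{i<R:\ j_i=j}z_i\,v_i\xi_i.$$
In the Taylor series of $\xi_Rf(P+Y)v_R$, the coefficient of $z_1\cdots z_{R-1}$ is a sum over the orders $i_1,\dots,i_{R-1}$ in which the matrices $v_i\xi_i$ occur. It is exactly the value \eqref{e:value} of $\Psi$ under evaluation at $P$. Since $f$ vanishes on $\cD_{n'}$, this value is $0$.

Let $\Phi_\gamma=\pi^{\otimes R}(\Psi_\gamma)$ and $F_a=\pi(E_a)$. The form $\Phi$ is pure, and it has weight at most $d$ by Lemma \ref{l:filt}. By Lemma \ref{l:interp}(a), it vanishes on all admissible standard representations of dimension at most $n-\ell$. It is nonzero because the functionals $\mu_i$ of Proposition \ref{p:list} factor through $\pi$.

Apply Lemma \ref{l:contract} for as long as some tensor of the current form lies outside the tensor power of $F_K$. Each application lowers the weight by $K+1$, so there are at most $d/K$ of them. By \eqref{e:n}, the dimension hypothesis of the lemma holds each time. We end with a nonzero pure form of rank $R'\le R_0$, with all tensors in $F_K^{\otimes R'}$, that vanishes on all admissible standard representations of dimension at most $n_0$.

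Multiply every tensor factor by $\delta^{K+2}$. The form remains nonzero and pure. It still vanishes on the same representations, since the change amounts to replacing each $v_i$ by $\rho(\delta^{K+2})v_i$. By \eqref{e:E} and Lemma \ref{l:interp}(b), its tensors now lie in $B(p,q)^{\otimes R'}$. Its values are polynomial in the parameters $\tau,\sigma$ of the summands, so by Zariski density it vanishes on all standard representations of dimension at most $n_0$. This contradicts Proposition \ref{p:forms}.
\end{proof}

\subsection{The lower bound}

We show that, up to a factor linear in $L$, the dimension of $\cA_L$ is accounted for by elements whose products are linearly independent.

\begin{prop}\label{p:free}
There are a field extension $\F\supseteq\kk$ and a constant $C_2$ with the following property. For every $L\ge1$, the space $\F\otimes\cA_L$ contains elements $f_1,\dots,f_Q$ with
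$$Q\ge\frac{\dim\cA_L}{C_2L}$$
such that, for every $n$, the $Q^n$ products $f_{i_1}\cdots f_{i_n}$ are linearly independent over $\F$.
\end{prop}

\begin{proof}
Let $m=\ell$, let $P_\circ$ be the tuple of generic $m\times m$ matrices, and let $D$ be the generic division algebra, with center $\F$. By (F2), $\Lambda(P_\circ)$ has nonzero determinant. So it is not a zero divisor in $M_\ell(D)$, and by (F3) it is invertible over $D$. Identifying $\overline\F\otimes_\F D$ with $M_m(\overline\F)$, we may use $P_\circ$ as the base point of Subsection \ref{ss:ini} over $\overline\F$.

Grade the free product $D*_\F\F\langle y_1,\dots,y_{g'}\rangle=\bigoplus_k\cG_k$ by degree in the $y_j$. Then $\cG_k$ is a direct sum of copies of $D^{\otimes_\F(k+1)}$, and multiplication gives isomorphisms
\begin{equation}\label{e:tensor}
\cG_k\otimes_D\cG_{k'}\cong\cG_{k+k'}.
\end{equation}
The map $f\mapsto f(P_\circ+y)$ is a homomorphism of $\F$-algebras $\F\otimes\cR\to\prod_k\cG_k$. Over $\overline\F$, the coordinates of the component of degree $k$ are the numbers $\lambda_w(f)$ with $|w|=k+1$. By Lemma \ref{l:blocks}(b), the series of a nonzero element of $\F\otimes\cA_L$ has a nonzero component of degree less than $c_0(L+1)$.

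Filter $\F\otimes\cA_L$ by the order of this series. There are at most $c_0(L+1)$ nonzero quotients. One of them is therefore a subspace of some $\cG_k$ of $\F$-dimension at least $\dim\cA_L/(c_0(L+1))$. Since $\dim_\F D=m^2$, it contains
$$Q\ge\frac{\dim\cA_L}{m^2c_0(L+1)}$$
elements that are right linearly independent over $D$. They are the lowest components of some $f_1,\dots,f_Q\in\F\otimes\cA_L$. By \eqref{e:tensor} and induction on $n$, their products of length $n$ are right linearly independent over $D$. These products are the components of degree $nk$ of the series of the $f_{i_1}\cdots f_{i_n}$. The claim follows with $C_2=2m^2c_0$.
\end{proof}

\begin{cor}\label{c:lower}
Let $L\ge1$.
\begin{enumerate}[\rm(a)]
\item $e^{hL}\le\dim\cA_L\le C_2Le^{hL}$.
\item If $2\le2n\le e^{hL}/(C_2L)$, then some $f\in\kk\ax\smallsetminus\cI$ of degree at most $2nL$ vanishes on all tuples of matrices of size at most $n$.
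\end{enumerate}
\end{cor}

\begin{proof}
(a) The first inequality follows from \eqref{e:h}. By Proposition \ref{p:free}, $Q^n\le\dim\cA_{nL}$ for all $n$. Hence $Q\le e^{hL}$, which gives the second.

(b) By (a) we have $2n\le Q$. Lift $f_1,\dots,f_{2n}$ to polynomials $p_1,\dots,p_{2n}\in\F\ax$ of degree at most $L$. By Proposition \ref{p:free}, $\St_{2n}(p_1,\dots,p_{2n})$ does not lie in $\F\otimes\cI$. By Theorem \ref{t:AL} it vanishes on matrices of size at most $n$. Expand its coefficients in a $\kk$-basis of $\F$. Each resulting component in $\kk\ax$ vanishes on matrices over $\kk$ of size at most $n$, and at least one of them is not in $\cI$.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:main}}]
(a) By Corollary \ref{c:lower}(a), the threshold in Theorem \ref{t:upper} is
$$\frac d{2L}+O\Big(\frac d{L^2}+L^{14}e^{hL}\Big).$$
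If $h>0$, take $L=\lfloor(\log d-16\log\log d)/h\rfloor$. The error term is then $O(d/\log^2d)$, and
$$\frac d{2L}=\frac h2\cdot\frac d{\log d}+O\Big(\frac{d\log\log d}{\log^2d}\Big).$$
If $h=0$, take $L=\lceil\log^2d\rceil$, and the whole threshold is $O(d/\log^2d)$. So for a suitable $C$, Theorem \ref{t:upper} applies to every $n$ in the stated range.

Let $f\notin\cI$ have degree at most $d$. Then $\bar f=f(r_1,\dots,r_g)$ is a nonzero element of $\cA_d$, so it does not vanish on $\cD_n$. Its value at the generic $n\times n$ matrices is therefore a nonzero element of the generic division algebra, and is invertible by (F3). Since $\kk$ is infinite, $\bar f(P)$ is invertible for some $P\in\cD_n$. This is the value of $f$ at the point $(r_1(P),\dots,r_g(P))\in Z_n(\cI)$.

(b) There is nothing to prove if $h=0$. Otherwise take $L=\lceil\log(C_2d)/h\rceil$, so that $e^{hL}/(C_2L)\ge d/L$. Corollary \ref{c:lower}(b) then gives a polynomial of degree at most $d$ for every positive integer
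\[n\le\frac d{2L}=\frac h2\cdot\frac d{\log d}-O\Big(\frac d{\log^2d}\Big).\qedhere\]
\end{proof}

\begin{rem}
The bound in \cite[Theorem 3.9]{KVV} is stated for geometrically rationally resolvable ideals $\cI$, which need not have the Nullstellensatz property. Theorem \ref{t:main} covers these as well. By \cite[Definition 2.2 and Proposition 2.4]{KVV}, the ideal $\cI'$ of all polynomials vanishing on $Z(\cI)$ is the kernel of a homomorphism into a free skew field. Clearly $Z(\cI')=Z(\cI)$. So the least size at which vanishing in degree $d$ implies vanishing on all of $Z(\cI)$ is $(\frac12h(\cI')+o(1))\,d/\log d$.
\end{rem}

\begin{rem}
The error terms in the two parts of Theorem \ref{t:main} differ by a factor $\log\log d$. We have not determined the second-order term.
\end{rem}

\section{Nullstellens\"atze for $*$-ideals}\label{s:star}

In this section $\kk=\C$ and $g\ge2$. We regard the adjoint variables as independent letters. Thus we write $Y_j=X_j^*$ for $\cT$ and $\cS$, and $Y_{ij}=X_{ji}^*$ for $\cU$. Two facts from \cite{KVV} allow us to apply Theorem \ref{t:main}.

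First, the quotients by $\cT$, $\cS$ and $\cU$ embed into free skew fields, by \cite[Theorem 2.5 and the proofs of Corollaries 2.8 and 2.9]{KVV}. Second, by \cite[Proposition 4.4]{KVV}, for all $k,n\ge1$ the points with $B_j=A_j^*$ are Zariski dense in
$$\{(A,B)\in M_n(\C)^k\times M_n(\C)^k:A_1B_1+\dots+A_kB_k=I\}.$$

\begin{proof}[Proof of Corollary {\rm\ref{c:star}}]
Apply the second fact with $k=1$ to each variable for $\cT$, with $k=g$ for $\cS$, and with $k=1$ and size $gn$ for $\cU$. It shows that, for each of the three ideals $\cI$, a polynomial vanishes on the tuples of size $n$ in the statement if and only if it vanishes on $Z_n(\cI)$. By Theorem \ref{t:main} it remains to compute the growth exponents.

By the diamond lemma \cite{Ber}, $\cA_d$ has a basis consisting of the monomials of degree at most $d$ that avoid the following factors:
$$\cT:\ X_jY_j,\ Y_jX_j;\qquad\cS:\ Y_1X_1;\qquad\cU:\ X_{i1}Y_{1j},\ Y_{i1}X_{1j}.$$
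Indeed, these are the leading monomials of the relations for a suitable degree-lexicographic order. There are no overlaps for $\cS$. The overlaps for $\cT$ and $\cU$ are resolved by the identity $(XY-I)X=X(YX-I)$ and its counterpart with $X$ and $Y$ interchanged.

Let $\kappa_k$ be the number of monomials of degree $k$ in which every pair of adjacent letters is a forbidden factor, with $\kappa_0=1$. By inclusion--exclusion, the generating function of the basis monomials is $\big(\sum_k\kappa_k(-z)^k\big)^{-1}$. For $\cT$ we have $\kappa_k=2g$ for all $k\ge1$. For $\cS$ we have $\kappa_1=2g$, $\kappa_2=1$ and $\kappa_k=0$ for $k\ge3$. For $\cU$ we have $\kappa_k=2g^2$ for all $k\ge1$. The generating functions are therefore
$$\frac{1+z}{1-(2g-1)z},\qquad\frac1{1-2gz+z^2},\qquad\frac{1+z}{1-(2g^2-1)z}.$$
Their smallest poles give $e^h=2g-1$, $e^h=g+\sqrt{g^2-1}$ and $e^h=2g^2-1$, respectively.
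\end{proof}

\end{document}
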